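\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\Ekt}{\mathbb{E}(\kappa,\tau)}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\begin{document}
\title[An elementary construction of invariant CMC cylinders]{An Elementary Construction of Invariant CMC Cylinders in $\Sol$ and $E(\kappa,\tau)$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vr\v{z}ina proved that $\Sol$ and the spaces $E(\kappa,\tau)$ with $\kappa\leq0$ contain embedded cylinders of every supercritical constant mean curvature, invariant under left translations along certain geodesics. His proof depends on the existence theory for constant mean curvature spheres. We give a short proof of his theorems, symmetries included, which uses neither spheres nor the maximum principle. The cylinders about the base of $\Sol$ come from a shooting argument with three elementary differential inequalities. All other cylinders come from one explicit formula.
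\end{abstract}
\maketitle

\section*{Introduction}
A simple closed curve moved by a one-parameter group of left translations in a metric Lie group sweeps out an invariant surface. If this surface has constant mean curvature $H$, we call it an \emph{$H$-cylinder}. On numerical evidence, L\'opez \cite{Lop} conjectured that $\Sol$ contains $H$-cylinders about the $z$-axis. Vr\v{z}ina \cite{Vrz} confirmed this for all $H>0$. He also found a second family in $\Sol$, as well as $H$-cylinders in $E(\kappa,\tau)$ for $\kappa\leq0$ and $H>\sqrt{-\kappa}/2$. He controls the generating curve by the maximum principle, with constant mean curvature spheres as barriers. In $\Sol$ these spheres are not explicit, and their existence and embeddedness for all $H>0$ are deep results of Daniel and Mira \cite{DM} and Meeks \cite{Mee}. We know of no other proof that the cylinders in $\Sol$ exist. In this paper we derive Vr\v{z}ina's theorems from the first variation of area, the basic theory of ODEs and the intermediate value theorem.

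The first part deals with $\Sol$. Its main point is Theorem~\ref{horizontal} on cylinders about the $z$-axis, where no flux integral is at hand. The area of the surface generated by a curve $(x,y)$ is, per unit of translation, the Euclidean length of the space curve $(x,y,xy)$. We use this length as parameter, start orthogonally from the diagonal, and follow the solution while $x>0$ and $y'>0$. Along this arc the function $xy$ is concave. This fact gives the monotonicity needed for embeddedness and leads to the estimates which show that one of the arcs ends orthogonally on the $y$-axis. The same shooting scheme is used for numerical experiments in \cite[Section~2.3]{Vrz}, and arguing with the exit time is a standard device going back to Wa\.zewski \cite{Waz}. Our contribution is the concavity and the estimates, which turn the scheme into a proof. The second family in $\Sol$ is written down explicitly in Theorem~\ref{vertical}.

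The second part treats $E(\kappa,\tau)$, where we claim no new method. Invariant surfaces in these spaces have been described through first integrals by Figueroa, Mercuri and Pedrosa \cite{FMP}, Onnis \cite{Onn} and Pe\~nafiel \cite{Pen}. Manzano \cite[Section~3]{Man} parametrised the cylinders with horizontal axis by a tangent angle on the zero level of the first integral; for screw motion tubes see K\"ase and Torralbo \cite{KT}. Our Lemma~\ref{explicit} is Manzano's parametrisation, stated so that it also covers tilted axes and the second family in $\Sol$, and verified without computing a second fundamental form. It yields the cylinders in Theorem~\ref{ekt} and their diameter in Theorem~\ref{diameter}.

\part{\texorpdfstring{$H$-cylinders in $\Sol$}{H-cylinders in Sol}}
Section~1 fixes notation and derives the mean curvature equation used throughout. Sections~2 and~3 are independent of each other and construct one family each.

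\section{Preliminaries on \texorpdfstring{$\Sol$}{Sol} and on invariant surfaces}

\subsection{Model and isometries}
The space $\Sol$ is $\R^3$ with the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. We follow the terminology of \cite{Vrz}, which refers to the fibration $(x,y,z)\mapsto z$. Thus the geodesic $c(s)=(0,0,s)$ is \emph{horizontal} and the geodesics $c_\pm(s)=(s,\pm s,0)$ are \emph{vertical}. The left translations along them are
\[
\Phi_s(x,y,z)=(e^{-s}x,e^sy,z+s),\qquad \Psi^\pm_s(x,y,z)=(x+s,y\pm s,z).
\]
The reflections $\sigma_1,\sigma_2$ and the half-turns $\rho_\pm$ about $c_\pm$,
\begin{gather*}
\sigma_1(x,y,z)=(-x,y,z),\qquad \sigma_2(x,y,z)=(x,-y,z),\\
\rho_\pm(x,y,z)=(\pm y,\pm x,-z),
\end{gather*}
belong to the dihedral group $D_4$ of order $8$ generated by $\sigma_1$ and $\rho_+$. This group is the full stabiliser of the origin in the isometry group \cite[Section~2.1]{DM}.

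\subsection{Mean curvature of invariant surfaces}
We call global coordinates $(s,u,v)\in\R^3$ on a Riemannian three-manifold \emph{adapted} if the coefficients of the metric do not depend on $s$. Write the volume form as $\mu(u,v)\,ds\wedge du\wedge dv$ with $\mu>0$. A smooth regular curve $\gamma=(u,v)$ generates the immersion $f(s,t)=(s,\gamma(t))$, with area element and unit normal
\[
L(u,v,u',v')=\lvert\partial_s\times\gamma'\rvert,\qquad N=(\partial_s\times\gamma')/L.
\]
If $\gamma$ is a simple closed curve, the surface is a properly embedded cylinder. If in addition $\gamma$ runs counterclockwise, then $N$ is the inner normal. The following reduction is classical, compare \cite{HL}. Subscripts on $L$ denote partial derivatives.

\begin{Prop}\label{reduction}
The mean curvature $H_f(t)$ of $f$ with respect to $N$ satisfies
\begin{equation}\label{EL}
(L_{u'})'-L_u=-2H_f\,\mu\,v',\qquad (L_{v'})'-L_v=2H_f\,\mu\,u'.
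\end{equation}
\end{Prop}

\begin{proof}
Let $V(t)=(V_1(t),V_2(t))$ be smooth with support in a compact interval $J$. In the quotient by the isometry $s\mapsto s+1$, the curves $\gamma+\varepsilon V$ generate a compactly supported variation of $f$. The first variation formula gives
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\int_J L\,dt=-\int_J2H_f\langle N,V\rangle L\,dt=-\int_J2H_f\,\mu\,(u'V_2-v'V_1)\,dt.
\]
Integrate by parts on the left and compare the coefficients of $V_1$ and $V_2$.
\end{proof}

\section{Horizontal \texorpdfstring{$H$-cylinders in $\Sol$}{H-cylinders in Sol}}

\subsection{ODE for the generating curve}
In the adapted coordinates $(s,x,y)\mapsto\Phi_s(x,y,0)$ the metric is $(dx-x\,ds)^2+(dy+y\,ds)^2+ds^2$, so $\mu=1$. For a curve $\gamma=(x,y)$, the vectors $\partial_s$ and $\gamma'$ have orthonormal components $(-x,y,1)$ and $(x',y',0)$. Hence
\[
L^2=x'^2+y'^2+w'^2,\qquad\text{where } w:=xy.
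\]

\begin{Prop}\label{odeprop}
Let $H>0$ and let $\gamma=(x,y)$ be a maximal solution of
\begin{equation}\label{ode}
\begin{aligned}x''&=-2Hy'+\lambda y,\\ y''&=2Hx'+\lambda x,\end{aligned}
\qquad\text{where}\quad \lambda:=\frac{2H(yy'-xx')-2x'y'}{1+x^2+y^2},
\end{equation}
with $L=1$ at $t=0$. Then $\gamma$ is defined on $\R$, has $L\equiv1$, and generates a surface of constant mean curvature $H$. Moreover,
\begin{equation}\label{identities}
w''=-\lambda\qquad\text{and}\qquad (yy'-xx')'=y'^2-x'^2+2Hw'.
\end{equation}
\end{Prop}

\begin{proof}
From \eqref{ode} we get
\[
w''=2x'y'-2H(yy'-xx')+\lambda(x^2+y^2)=-\lambda\qquad\text{and}\qquad yy''-xx''=2Hw',
\]
which proves \eqref{identities}. Also $x'x''+y'y''=\lambda w'=-w'w''$, so $L\equiv1$. In particular $\lvert x'\rvert,\lvert y'\rvert\leq1$, and the solution exists for all time. Since $L\equiv1$, we have $L_{x'}=x'+yw'$ and $L_x=y'w'$ along $\gamma$, and likewise for $y$. The left-hand sides of \eqref{EL} are therefore $x''+yw''=-2Hy'$ and $y''+xw''=2Hx'$. As $\gamma'\neq0$, it follows that $H_f=H$.
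\end{proof}

\subsection{The fundamental arc and its extension to a cylinder with axis \texorpdfstring{$c$}{c}}
Fix $H>0$. For $d>0$ we consider the solution of \eqref{ode} with
\begin{equation}\label{initial}
\gamma(0)=(d,d),\qquad \gamma'(0)=\tfrac1{\sqrt2}(-1,1).
\end{equation}
It has $w'(0)=0$, hence $L\equiv1$. Let $T=T(d)\in(0,\infty]$ be maximal such that $x>0$ and $y'>0$ on $[0,T)$.

\begin{Lem}\label{shooting}
These solutions have the following properties.
\begin{enumerate}[(a)]
\item \emph{[Exit time]:} $T$ is finite and continuous in $d$, and $x'<0$ on $[0,T]$.
\item \emph{[Small $d$]:} If $d<1/(2\sqrt2H)$, then $y'(T)>0$.
\item \emph{[Large $d$]:} If $d$ is sufficiently large, then $x(T)>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a): By its definition, $\lambda$ is positive wherever $x$, $y$, $y'$ and $-x'$ are. Suppose $x'$ had a first zero $t_1\in(0,T]$. Then $w''=-\lambda<0$ on $[0,t_1)$, so $w'(t_1)<0$. This contradicts $w'(t_1)=x(t_1)y'(t_1)\geq0$. Hence on $[0,T)$ we have $\lambda>0$, and $w$ is positive and strictly concave with $w'(0)=0$. This forces $T<\infty$, and $x'<0$ on $[0,T]$.

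At time $T$ at least one of $x$ and $y'$ vanishes. We know $x'(T)<0$, and if $y'(T)=0$, then \eqref{ode} gives
\[
y''=2Hx'\,\frac{1+y^2}{1+x^2+y^2}<0\qquad\text{at } T.
\]
So $\min(x,y')$ is positive on $[0,T-\varepsilon]$ and negative at $T+\varepsilon$ for each small $\varepsilon>0$. Both conditions persist under small changes of $d$, which shows that $T$ is continuous.

(b): On $[0,T]$ we have $\lambda x\geq0$, so $y''\geq2Hx'$. Integration gives $y'(T)\geq\frac1{\sqrt2}-2Hd$.

(c): Suppose $x(T)=0$ and put $Y:=y(T)\geq d$. On $[0,T]$ we have $0\leq x\leq d\leq y$ and $x'<0\leq y'\leq1$. Thus \eqref{identities} implies
\[
-w''\geq\frac{2Hyy'}{1+d^2+y^2}\qquad\text{and}\qquad (yy'-xx')'\leq y'+2Hw'.
\]
We integrate both inequalities over $[0,T]$. In the first we use $\lvert w'\rvert\leq1$. In the second we use that $yy'-xx'$ equals $\sqrt2\,d$ at $0$ and is non-negative at $T$. The result is
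\[
1\geq H\log\frac{1+d^2+Y^2}{1+2d^2}\qquad\text{and}\qquad -\sqrt2\,d\leq Y-d-2Hd^2.
\]
Since $d\leq Y$, the latter gives $Hd^2\leq Y$. Altogether
\begin{equation}\label{bound}
H^2d^4\leq Y^2\leq e^{1/H}(1+2d^2)-1,
\end{equation}
which is false for large $d$.
\end{proof}

\begin{Theorem}[{\cite[Section~2]{Vrz}}]\label{horizontal}
For every $H>0$ the plane $\{z=0\}$ in $\Sol$ contains a smooth simple closed curve $\gamma$ such that $f(s,t)=\Phi_s(\gamma(t))$ is a properly embedded cylinder of constant mean curvature $H$. The cylinder is invariant under the stabiliser $D_4$ of the origin.
\end{Theorem}

\begin{proof}
The numbers $x(T)$ and $y'(T)$ are non-negative and at least one of them is zero. By Lemma~\ref{shooting}, the function $d\mapsto y'(T)-x(T)$ is continuous, positive for small $d$ and negative for large $d$. At a zero of this function we have
\begin{equation}\label{end}
x(T)=y'(T)=0.
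\end{equation}
Let $\gamma\colon\R\to\R^2$ be the corresponding solution. On $[0,T]$ the function $x$ strictly decreases from $d$ to $0$, while $y$ strictly increases from $d$. So $\gamma|_{[0,T]}$ is an embedded arc which joins the two open boundary rays of the sector $\{0<x<y\}$ through its interior.

On the plane $\{z=0\}$ the maps $\rho_+$ and $\sigma_1$ act as the reflections in the sides of this sector. Each of them, combined with a reversal of time, preserves \eqref{ode}: the first leaves $\lambda$ unchanged and the second changes its sign. By \eqref{initial}, \eqref{end} and uniqueness of solutions,
\[
\gamma(-t)=\rho_+\gamma(t)\qquad\text{and}\qquad\gamma(2T-t)=\sigma_1\gamma(t).
\]
Thus $\gamma(t+2T)=\sigma_1\rho_+\gamma(t)$, where $\sigma_1\rho_+$ rotates the plane by $\pi/2$. It follows that $\gamma$ has period $8T$ and that the arcs $\gamma|_{[jT,(j+1)T]}$, $j=0,\dots,7$, cross the eight images of the sector in counterclockwise order. So $\gamma$ is a smooth simple closed curve. By Proposition~\ref{odeprop}, the embedded cylinder it generates has mean curvature $H$. The cylinder is $D_4$-invariant because $\gamma$ is, and because $\sigma_1\Phi_s=\Phi_s\sigma_1$ and $\rho_+\Phi_s=\Phi_{-s}\rho_+$.
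\end{proof}

\begin{Rem}[Limits]\label{limits}
The curve $\gamma$ passes through $(d,d)$ with $d\geq1/(2\sqrt2H)$, so these cylinders become unbounded as $H\to0$. The curve also lies in $[-Y,Y]^2$. As $H\to\infty$, the estimate \eqref{bound} gives first $d\to0$ and then $Y\to0$, so the cylinders shrink to $c$. Both limits are conjectured in \cite[Section~2.2]{Vrz}.
\end{Rem}

\section{Vertical \texorpdfstring{$H$-cylinders in $\Sol$}{H-cylinders in Sol}}

\subsection{An explicit closed solution}
When $L$ does not depend on one of the coordinates, \eqref{EL} can be integrated. We allow for a parameter $k\geq0$, which is needed in the second part. For $k=0$, quotients such as $\tanh(kr)/k$ always stand for their limits as $k\to0$.

\begin{Lem}\label{explicit}
Suppose that in adapted coordinates $(s,r,h)$ we have
\[
\mu=a\cosh(kr)\qquad\text{and}\qquad L=\mu\sqrt{m(r)^2r'^2+h'^2},
\]
with constants $a>0$, $k\geq0$ and a smooth positive even function $m$. For $H>k/2$ define $\gamma=(r,h)$ by
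\begin{equation}\label{profile}
\frac{\tanh(kr(t))}{k}=\frac{\cos t}{2H},\qquad h(t)=\int_0^tq(\theta)\cos\theta\,d\theta,\qquad q:=\frac{m(r)\cosh^2(kr)}{2H}.
\end{equation}
Then $\gamma$ is a smooth simple closed curve, symmetric in both coordinate axes, and it generates a properly embedded cylinder of constant mean curvature $H$.
\end{Lem}

\begin{proof}
As $2H>k$, the curve is defined and smooth on $\R$. Differentiating \eqref{profile} gives $(mr',h')=q\,(-\sin t,\cos t)$. So $\gamma$ is regular and
\[
L_{h'}=\mu\cos t=2Ha\,\frac{\sinh(kr)}k,\qquad (L_{h'})'-L_h=2H\mu\,r'.
\]
The zeros of $r'$ are isolated, so \eqref{EL} gives $H_f\equiv H$.

Since $m$ is even, $q(-t)=q(t)=q(\pi-t)$. Therefore
\[
\gamma(-t)=(r(t),-h(t))\qquad\text{and}\qquad\gamma(\pi-t)=(-r(t),h(t)).
\]
In particular $\gamma(t+\pi)=-\gamma(t)$, and $\gamma$ has period $2\pi$. On $(0,\pi)$ we have $r'<0$ and $h>0$. Hence $\gamma$ is simple and runs counterclockwise.
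\end{proof}

\subsection{Cylinders with axis \texorpdfstring{$c_\pm$}{c+-}}
The case $k=0$ gives the second family in $\Sol$.

\begin{Theorem}[{\cite[Section~3]{Vrz}}]\label{vertical}
For every $H>0$ the plane $\{(x,\mp x,z)\colon x,z\in\R\}$ in $\Sol$ contains a smooth simple closed curve $\gamma$ such that $f(s,t)=\Psi_s^\pm(\gamma(t))$ is a properly embedded cylinder of constant mean curvature $H$. The cylinder is invariant under both $\rho_+$ and $\rho_-$.
\end{Theorem}

\begin{proof}
In the adapted coordinates $(s,r,h)\mapsto\Psi_s^\pm(h,\mp h,r)$ the metric is
\[
e^{2r}(ds+dh)^2+e^{-2r}(ds-dh)^2+dr^2.
\]
Hence $\mu=2$ and $L^2=2\cosh(2r)\,r'^2+4h'^2$. Lemma~\ref{explicit} applies with $k=0$, $a=2$ and $m^2=\frac12\cosh(2r)$, and yields the curve
\begin{equation}\label{verticalcurve}
r(t)=\frac{\cos t}{2H},\qquad h(t)=\frac1{2\sqrt2H}\int_0^t\sqrt{\cosh\Big(\frac{\cos\theta}H\Big)}\,\cos\theta\,d\theta.
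\end{equation}
The half-turns $\rho_\pm$ and $\rho_\mp$ send $(s,r,h)$ to $(s,-r,-h)$ and $(-s,-r,h)$, respectively. Both preserve the cylinder, by the symmetry of $\gamma$.
\end{proof}

\part{\texorpdfstring{$H$-cylinders in $E(\kappa,\tau)$-spaces with $\kappa\leq0$}{H-cylinders in E(k,t)-spaces}}
In Section~4 we introduce adapted coordinates about the axis. Lemma~\ref{explicit} then gives the cylinders in Section~5 and their diameter in Section~6.

\section{Preliminaries on \texorpdfstring{$E(\kappa,\tau)$}{E(k,t)}-spaces}\label{ektprelim}

\subsection{Model and axes}
Let $\kappa\leq0$, $\tau\in\R$ and $k:=\sqrt{-\kappa}$. As in \cite{Vrz} we use the semi-direct product model of \cite{MP}. Thus $\Ekt$ is $\R^3$ with the metric
\[
e^{-2kz}dx^2+dz^2+\omega^2,\qquad \omega:=dy+2\tau\,\frac{e^{-kz}-1}k\,dx.
\]
The map $\Pi(x,y,z)=(x,z)$ is a Riemannian submersion onto the plane with the metric $e^{-2kz}dx^2+dz^2$ of curvature $\kappa$. The horizontal vectors are those in the kernel of $\omega$. Up to isometry, the non-vertical geodesics which project to geodesics are
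\begin{equation}\label{axis}
c(s)=(0,bs,as),\qquad\text{where } a>0,\quad a^2+b^2=1,\quad b\tau=0.
\end{equation}
The axis $c$ is horizontal for $b=0$ and tilted otherwise. The left translations along $c$ are
\[
\Phi_s(x,y,z)=\Big(e^{kas}x,\;y+bs+2\tau\,\frac{e^{kas}-1}k\,x,\;z+as\Big).
\]
They commute with the vertical translations $T_h(x,y,z)=(x,y+h,z)$, and both families preserve $\omega$ and the metric. The unit-speed geodesic of the base which meets $\Pi\circ c$ orthogonally at the origin is
\[
\tilde\beta(r)=\Big(\frac{\tanh(kr)}k,\,-\frac{\log\cosh(kr)}k\Big).
\]
We let $\beta$ be its horizontal lift with $\beta(0)=c(0)$.

\subsection{Adapted coordinates}
We lift Fermi coordinates about $\Pi\circ c$ to $\Ekt$.

\begin{Prop}\label{coordinates}
The map $(s,r,h)\mapsto\Phi_s(T_h(\beta(r)))$ defines adapted coordinates on $\Ekt$, in which the metric is
\begin{equation}\label{ektmetric}
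dr^2+a^2\cosh^2(kr)\,ds^2+\big(dh+p(r)\,ds\big)^2,\qquad p(r):=b+2a\tau\,\frac{\sinh(kr)}k.
\end{equation}
\end{Prop}

\begin{proof}
The image $(x,y,z)$ of $(s,r,h)$ satisfies
\[
xe^{-kz}=\frac{\sinh(kr)}k,\qquad z=as-\frac{\log\cosh(kr)}k,
\]
and $y-h$ is a function of $(s,r)$. We can solve smoothly for $r$, $s$ and $h$ in turn, so the map is a diffeomorphism. Differentiating gives
\[
e^{-kz}dx=a\sinh(kr)\,ds+\sech(kr)\,dr,\qquad dz=a\,ds-\tanh(kr)\,dr,
\]
and the squares of these forms add up to the first two terms of \eqref{ektmetric}. We have $\omega(\partial_h)=1$, and $\omega(\partial_r)=0$ because $\beta$ is horizontal. Finally $\partial_s=akx\,\partial_x+(b+2a\tau x)\,\partial_y+a\,\partial_z$, so that $\omega(\partial_s)=b+2a\tau xe^{-kz}=p(r)$.
\end{proof}

\section{\texorpdfstring{$H$}{H}-cylinders with horizontal or tilted axis}

\begin{Theorem}[{\cite[Section~5]{Vrz}}]\label{ekt}
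Let $\kappa\leq0$ and let $c$ be as in \eqref{axis}. For every $H>\sqrt{-\kappa}/2$ the vertical plane $\Pi^{-1}(\tilde\beta)$ in $\Ekt$ contains a smooth simple closed curve $\gamma$ such that $f(s,t)=\Phi_s(\gamma(t))$ is a properly embedded cylinder of constant mean curvature $H$.

The cylinder is invariant under the half-turn about $\beta$. It is also invariant under the half-turn about $c$ if $c$ is horizontal, and under reflection in the vertical plane through $c$ if $\tau=0$.
\end{Theorem}

\begin{proof}
In the coordinates of Proposition~\ref{coordinates} we have $\Pi^{-1}(\tilde\beta)=\{s=0\}$ and
\[
\mu=a\cosh(kr),\qquad L^2=(\mu^2+p^2)\,r'^2+\mu^2h'^2.
\]
Since $b\tau=0$, the function $p$ is odd or constant. So $m:=\sqrt{1+p^2/\mu^2}$ is even, and Lemma~\ref{explicit} provides the cylinder. It is invariant under all sign changes of $s$, $r$ and $h$. By \eqref{ektmetric}, the following sign changes are isometries:
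\begin{itemize}
\item $(-s,r,-h)$ in all cases, which is the half-turn about $\beta=\{s=h=0\}$;
\item $(s,-r,-h)$ if $b=0$, which is the half-turn about $c=\{r=h=0\}$;
\item $(s,-r,h)$ if $\tau=0$, which is the reflection in the vertical plane $\{r=0\}$.\qedhere
\end{itemize}
\end{proof}

\section{Horizontal diameter}
The \emph{horizontal diameter} of a cylinder is the length of the segment $\Pi(\gamma)$ of $\tilde\beta$.

\begin{Theorem}[{\cite[Section~6]{Vrz}}]\label{diameter}
The cylinders of Theorem~\ref{ekt}, horizontal or tilted, have horizontal diameter $2R$, where
\[
R=\frac1{\sqrt{-\kappa}}\artanh\frac{\sqrt{-\kappa}}{2H}\quad\text{for }\kappa<0,\qquad R=\frac1{2H}\quad\text{for }\kappa=0.
\]
They become unbounded as $H\to\sqrt{-\kappa}/2$ and converge to $c$ as $H\to\infty$.
\end{Theorem}

\begin{proof}
By \eqref{profile} the range of $r$ is $[-R,R]$, and $R\to\infty$ as $H\to k/2$. As $H\to\infty$, the functions $r$ and $q$ tend to $0$ uniformly, and hence so does $h$.
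\end{proof}

\section{Open problems}
Formula \eqref{verticalcurve} shows that the vertical cylinders in $\Sol$ depend analytically on $H$, become unbounded as $H\to0$ and shrink to $c_\pm$ as $H\to\infty$, as conjectured in \cite[Section~3]{Vrz}. For the horizontal cylinders of Theorem~\ref{horizontal} we have obtained only the two limits, in Remark~\ref{limits}. Their uniqueness and analytic dependence on $H$, also conjectured in \cite{Vrz}, are not settled here. A first step would be to show that \eqref{end} holds for exactly one value of $d$.

\end{document}
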